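\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[utf8]{inputenc}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Exact fragmentation statistics of a matter-wave quantum breather at any particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ attractively interacting bosons on a line that are prepared in the translationally invariant ground state and subjected to an interaction quench. For a fourfold quench the mean-field solution is the two-soliton breather. Exact treatments have reached $N=4$ for its dynamics and $N=23$ for its two-fragment channels. We derive three results valid for every $N$. The mean quantum transmission coefficient is found in closed form for any quench ratio, which gives an exact many-body version of the Satsuma--Yajima formula. The distribution of fragments of any given size, summed over all dissociation channels, is a rational function of the velocity that can be evaluated with $O(N^3)$ arithmetic operations. Finally, $O(N)$ channels reproduce the wavefunction of the breather to any fixed accuracy, uniformly in $N$ and in time.
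\end{abstract}

\maketitle

\section{Introduction}

In the mean-field approximation a one-dimensional attractive Bose gas obeys the Gross-Pitaevskii equation, which is solvable by the inverse scattering method \cite{ZS}. Satsuma and Yajima found the scattering data of a bright soliton whose interaction strength is suddenly multiplied by $M^2$ \cite{SY}. For integer $M$ the outcome is a superposition of $M$ solitons at rest, with no radiation. The case $M=2$ is the breather, which consists of two solitons with mass ratio $3:1$ and has been created with ultra-cold atoms \cite{DiCarli,Luo}.

In the many-body description the eigenstates are built from bound clusters of atoms called strings \cite{LL,McGuire,Yang}. A quench populates states with different numbers, sizes and velocities of strings. Strings with different velocities move apart, so the quantum breather dissociates \cite{Yurovsky}.

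Exact results on this process concern small systems. Staro\'n, Syrwid and Sacha evolved the translationally invariant ground state of $N=4$ atoms on a ring \cite{SSS}, see also \cite{Zill}. They showed that position measurements reveal breathing and signatures of dissociation once the center of mass is removed, and they asked how the gap between small and large $N$ could be filled. On the line, Yurovsky \textit{et al.} obtained the probabilities of the one- and two-string channels \cite{Yurovsky}. Their two-string sums contain up to $\sim2^N$ terms and could be evaluated for $N\le23$. Large systems have been treated by truncated Wigner simulations \cite{Opanchuk} and by linearization around the mean field \cite{Marchukov,Ruhl}, which gives the leading variances of the soliton parameters. Exact string distributions are known for a quench from a uniform condensate in the thermodynamic limit \cite{Piroli}, but the overlap formula used there does not apply to a soliton.

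In the present paper we determine the products of the quench on the line exactly, for every $N$ and with all channels included. The method combines several known ideas: the quantum transmission coefficient \cite{Sklyanin,Thacker}, its fusion \cite{KRS}, and the string-charge duality of spin chains, where conserved charges are evaluated on matrix product states \cite{Fagotti,Ilievski}. We use the continuous version of such states \cite{VC,MK}. The resulting equations have the form familiar from cascaded quantum emitters \cite{Cascade,Rupasov,Mahmoodian}. The new point is that for a soliton these equations close into finite recursions of polynomial size, and that the simplest recursion can be summed for any quench ratio.

\section{Model}

We consider $N\ge2$ bosons on a line with the Hamiltonian ($\hbar=m=1$)
\be
H=\sum_{i=1}^N\frac{p_i^2}{2}-c\sum_{i<j}\delta(x_i-x_j),\qquad c>0 .
\ee
In the notation of Ref.~\cite{SSS}, $c=-g_0$. We work at zero total momentum. A wavefunction is then specified in the sector $x_1<\dots<x_N$ as a function of the gaps $\ell_m=x_{m+1}-x_m$, and scalar products are integrals over all $\ell_m>0$. The center of mass decouples, so the results for the relative motion also hold for a localized soliton.

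The initial state is the ground state at a coupling $c_0>0$ \cite{McGuire},
\be
\Psi_0=\mathcal N\exp\Big(-\frac12\sum_{m=1}^{N-1}\gamma_m\ell_m\Big),\qquad
\gamma_m=c_0\,m(N-m),\qquad \mathcal N^2=\prod_{m=1}^{N-1}\gamma_m .
\label{psi0}
\ee
At $t=0$ the coupling is changed to $c=M^2c_0$, where $M>0$ need not be an integer.

In the mean-field description the products of the quench are encoded in the Zakharov-Shabat coefficient $a$, which for brevity we call the transmission coefficient. As a function of $z=-i\lambda$, where $\lambda$ is the spectral parameter, it reads \cite{SY}
\be
a_{\rm MF}(z)=\frac{\Gamma(\frac12+\xi)^2}{\Gamma(\frac12+\xi-M)\,\Gamma(\frac12+\xi+M)},\qquad \xi=\frac{z}{c_0N}.
\label{SYeq}
\ee
A zero at $z=cn/2>0$ corresponds to a soliton of $n$ atoms at rest. For $M=2$ the zeros give $n=N/4$ and $n=3N/4$.

We now turn to the many-body description. An eigenstate of $H$ consists of $r$ strings with sizes $n_\alpha$ and real velocities $k_\alpha$. Its $N$ quasi-momenta, multiplied by $i$, are
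\be
u_{\alpha,l}=ik_\alpha+\frac c2\,(n_\alpha+1-2l),\qquad l=1,\dots,n_\alpha .
\label{strings}
\ee
If they are listed as $u_1,\dots,u_N$, the wavefunction and the energy are
\be
\Phi_{\bm n,\bm k}=\sum_{\tau\in\mathcal S_N}\prod_{i<j}\Big(1+\frac{c}{u_{\tau(i)}-u_{\tau(j)}}\Big)e^{\sum_iu_{\tau(i)}x_i},\qquad
E=\sum_\alpha\Big[\frac{n_\alpha k_\alpha^2}{2}-\frac{c^2n_\alpha(n_\alpha^2-1)}{24}\Big].
\label{bethe}
\ee
We may assume that the $k_\alpha$ are distinct, because coincidences have measure zero. On the line these states form a complete orthogonal system \cite{Oxford,HO,PS,CC}. In our normalization the resulting expansion is
\begin{align}
\Psi(t)&=\sum_{r=1}^N\frac1{r!}\sum_{n_1+\dots+n_r=N}\int d^rk\;\mu_{\bm n}(\bm k)\,\la\Phi_{\bm n,\bm k}|\Psi_0\ra\,e^{-iEt}\,\Phi_{\bm n,\bm k},
\label{expansion}\\
\mu_{\bm n}(\bm k)&=2\pi\,\delta\Big(\sum_\alpha n_\alpha k_\alpha\Big)\,\frac{c^{N-r}}{\prod_\alpha2\pi n_\alpha}
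\prod_{\alpha<\beta}\frac{4(k_\alpha-k_\beta)^2+c^2(n_\alpha-n_\beta)^2}{4(k_\alpha-k_\beta)^2+c^2(n_\alpha+n_\beta)^2}. \nonumber
\end{align}
A partition of $N$ into string sizes will be called a channel. The quantity $\mu_{\bm n}|\la\Phi_{\bm n,\bm k}|\Psi_0\ra|^2/r!$ is the time-independent probability density of the string data, and $\la\dots\ra$ denotes the average over it. A function of the string data is identified with the operator that multiplies each $\Phi_{\bm n,\bm k}$ by its value.

The strings are the fragments seen in a position measurement long after the quench \cite{McGuire,Yang,Yurovsky}. The mean number of $n$-atom fragments per unit velocity is
\be
\rho_n(k)=\Big\la\sum_{\alpha:\,n_\alpha=n}\delta(k-k_\alpha)\Big\ra .
\ee
For $n>N/2$ there is at most one such string. In this case $\rho_n(k)$ is the probability density for the largest fragment to have $n$ atoms and velocity $k$.

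The quantum counterpart of Eq.~(\ref{SYeq}) is the operator
\be
U(z)=\prod_{\alpha=1}^r\frac{z-\zeta_\alpha^*}{z+\zeta_\alpha},\qquad \zeta_\alpha=\frac{cn_\alpha}{2}+ik_\alpha .
\label{U}
\ee
It has one zero for each fragment, and $|U|=1$ on the imaginary axis.

\section{Results}

The first result is a closed expression for the mean transmission coefficient. For all $N$, all $M$ and ${\rm Re}\,z>-c/2$,
\be
\boxed{\;f(z)\equiv\la U(z)\ra=\prod_{l=1}^N\left[1-\frac{M^2}{\big(w+l-\frac{N+1}{2}\big)^2}\right],\qquad
w^2=\frac{N^2-1}{4}+\frac{M^2}{2}+\frac{z}{c_0}.\;}
\label{main}
\ee
The proof is given in Appendix~\ref{BB}. The product is even in $w$, so $f$ is a rational function of $z$. For $N\to\infty$ at fixed $\xi=z/(c_0N)$ we have $w-(N-1)/2\to\frac12+\xi$, and Eq.~(\ref{main}) becomes Euler's product for Eq.~(\ref{SYeq}).

For non-integer $M$ no zero of the product cancels a pole, and $f$ has degree $N$. For integer $M$ the product telescopes to
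\be
f(z)=\prod_{j=1}^M\frac{z/c_0+\delta_j-(j-\frac12)N}{z/c_0+\delta_j+(j-\frac12)N},\qquad
\delta_j=\frac{M^2-1}{2}-j(j-1),
\label{integerM}
\ee
which has degree at most $M$ however large $N$ is. The quench ratios $4,9,16,\dots$, which are singled out in the mean field by the absence of radiation, thus remain special at finite $N$ and are not shifted by quantum corrections.

Since $|U(-i\lambda)|=1$ for real $\lambda$, Eq.~(\ref{main}) also gives the exact variance $1-|f(-i\lambda)|^2$. For the breather, $M=2$, we obtain
\begin{align}
f(z)&=\frac{[z-c_0(N-3)/2]\,[z-c_0(3N+1)/2]}{[z+c_0(N+3)/2]\,[z+c_0(3N-1)/2]},
\label{f2}\\
\big\la|U(-i\lambda)-f(-i\lambda)|^2\big\ra&=\frac{6\,c_0^4\,N(N^2-1)}{[\lambda^2+c_0^2(N+3)^2/4]\,[\lambda^2+c_0^2(3N-1)^2/4]}<\frac{32}{3N}.
\label{var}
\end{align}
Equation~(\ref{var}) describes the fluctuations of the scattering data over the whole range from two atoms to the mean-field limit.

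There are two elementary checks. For $M=1$, Eq.~(\ref{integerM}) is the eigenvalue of $U$ on a single string at rest. For $N=M=2$ the atoms stay bound with probability $16/25$, in which case $U(0)=-1$, and otherwise $U(0)=1$. This agrees with the value $f(0)=-7/25$ from Eq.~(\ref{f2}).

The second result is the full distribution of fragments, again for any $N$ and $M$. Fix an integer $s\ge1$ and put $\eta_j=cj(s-j+1)$. Define numbers $Y_p(j,j')$ for $0\le p\le N-1$ and $0\le j,j'\le\min(s,N-p)$, taken as zero outside this range. They are fixed by $Y_0(0,0)=1$ and, for all other indices, by
\begin{align}
\Delta_p(j,j')\,Y_p(j,j')={}&Y_p(j-1,j')+Y_p(j,j'-1)+Y_{p-1}(j,j')\nonumber\\
&-\eta_{j+1}Y_{p-1}(j+1,j')-\eta_{j'+1}Y_{p-1}(j,j'+1)+\eta_{j+1}\eta_{j'+1}Y_{p-1}(j+1,j'+1),
\label{rec}\\
\Delta_p(j,j')={}&\tfrac12\big(\gamma_{p+j}+\gamma_{p+j'}+\eta_j+\eta_{j'}\big)-i\lambda(j-j'). \nonumber
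\end{align}
Each entry is given explicitly by earlier ones. Set $X_0=0$ and
\be
X_s(\lambda)=\sum_{p=0}^{N-1}\sum_{j\ge1}j\,W_{p,j}\,Y_p(j,j),\qquad
W_{p,j}=\prod_{i=1}^j\eta_i\prod_{m=1}^{p+j-1}\gamma_m .
\label{X}
\ee
Then for $1\le n<N$
\be
\boxed{\;\rho_n(k)=\frac1{2\pi}\Big[X_n\big(k+\tfrac{ic}2\big)+X_n\big(k-\tfrac{ic}2\big)-X_{n+1}(k)-X_{n-1}(k)\Big].\;}
\label{rho}
\ee
The remaining case $n=N$ is the known survival probability of the single string, $\rho_N(k)=[2M/(1+M^2)]^{2(N-1)}\delta(k)$ \cite{Yurovsky}.

Equation~(\ref{rho}), proved in Appendix~\ref{CC}, includes every channel with any number of strings. It shows that $\rho_n$ is a rational function of $k$ for $n<N$. One value costs $O(Nn^2)$, hence at most $O(N^3)$, arithmetic operations. For rational $c_0$, $c$ and $k$ the recursion can be carried out in exact arithmetic. The numbers then have a length polynomial in $N$, since the product of the $O(N^3)$ factors $\Delta_p(j,j')$ supplies a common denominator. The loss of significance that limited Ref.~\cite{Yurovsky} is therefore avoided as well.

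The function $X_s$ is the mean of a sum of Lorentzians centered at the velocities of the fragments, $X_s=\la\mathcal X_s\ra$, where
\be
\mathcal X_s(\lambda)=\sum_\alpha\sum_{l=1}^{\min(s,n_\alpha)}\frac{c\,h_{\alpha l}}{(\lambda-k_\alpha)^2+c^2h_{\alpha l}^2/4},\qquad h_{\alpha l}=|s-n_\alpha|+2l-1 .
\label{calX}
\ee
For example, at $N=2$ Eqs.~(\ref{rec}) and (\ref{X}) give $X_1=2c/e-c_0(c^2-c_0^2)/e^2$, with $e=\lambda^2+(c+c_0)^2/4$. The same function follows from Eq.~(\ref{calX}) and the elementary two-body solution,
\[
\rho_1(k)=\frac{c_0(c-c_0)^2k^2}{2\pi\,(k^2+c_0^2/4)^2(k^2+c^2/4)},\qquad \rho_2(k)=\frac{4cc_0}{(c+c_0)^2}\,\delta(k).
\]

Correlations between fragments are also accessible. For fixed $q$ and $s_i\le N+1$, the average $\la\mathcal X_{s_1}(\lambda_1)\cdots\mathcal X_{s_q}(\lambda_q)\ra$ is a rational function whose evaluation costs $O(N^{2q+1})$ operations. These averages determine all $q$-point correlation functions of sizes and velocities through the explicit inversion formula~(\ref{inv}).

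The third result concerns the time evolution of the breather, $M=2$. Order the strings so that $n_1\ge n_2\ge\dots$, and let $N_{\rm out}=n_3+n_4+\dots$ count the atoms outside the two largest ones. In Appendix~\ref{DD} we deduce from Eq.~(\ref{var}) that for every $N$
\be
\la N_{\rm out}\ra<\frac{27}{2},\qquad \Big\la\max_\alpha\;n_\alpha\,|f(\zeta_\alpha^*)|^2\Big\ra<\frac12 .
\label{bounds}
\ee
The first inequality says that two strings carry all but a bounded mean number of atoms. The second forces strings of size of order $N$ to lie near the zeros of $f$, that is near $k=0$ and $n=(N-3)/4$ or $n=(3N+1)/4$.

Let $\Psi_Q(t)$ be the part of the expansion~(\ref{expansion}) with $N_{\rm out}\le Q$. By orthogonality and Markov's inequality,
\be
\boxed{\;\|\Psi(t)-\Psi_Q(t)\|^2<\frac{27}{2(Q+1)}\qquad\text{for all $N$ and all $t$}.\;}
\label{trunc}
\ee
The state $\Psi_Q$ contains at most $2^QN$ channels, each an integral over at most $Q+1$ velocities. Each integrand, at given velocities and positions, costs $O\big((Q+2)^2\,2^QN^2\big)$ operations, see Appendix~\ref{DD}. In particular, a two-string amplitude costs $O(N^2)$ operations instead of a sum of up to $\sim2^N$ terms.

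After normalization, $\Psi_Q(t)$ reproduces the probability of any measurement outcome to within the square root of the right-hand side of Eq.~(\ref{trunc}). This covers the histograms of relative positions and of pair distances used in Ref.~\cite{SSS} to display the breathing. The constant $27/2$ is not optimized. The actual discarded weight is $1-\|\Psi_Q\|^2$ and follows from the retained amplitudes.

\section{Summary and conclusions}

Exact information on the quantum breather has been restricted to a few atoms, or to selected channels with up to 23 atoms. We have removed both restrictions for a soliton quenched on a line. The mean transmission coefficient is given by the product~(\ref{main}), which extends the Satsuma--Yajima formula to every $N$ and yields the exact variance~(\ref{var}). The sizes and velocities of all fragments follow from the finite recursion~(\ref{rec}) at polynomial cost. The evolving wavefunction is captured, with an error independent of $N$ and $t$, by a number of channels linear in $N$.

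Our results do not cover a ring of length comparable to the soliton, and hence not the revivals seen in Ref.~\cite{SSS}. We have also not bounded the cost of the velocity integrations in $\Psi_Q(t)$, and we report no numerical values. Evaluating Eq.~(\ref{rho}) for hundreds of atoms would show how the results of Refs.~\cite{Yurovsky} and \cite{Marchukov,Ruhl} join up.

\appendix

\section{Action of the transmission operator on matrix product states}
\label{AA}

By a chain we mean finite-dimensional spaces $V_0,\dots,V_N$ with $V_N=\mathbb C$, maps $D:V_p\to V_p$ and $R:V_p\to V_{p+1}$, and a vector $v\in V_0$. We require that $Dv=0$, that $D$ and $R$ vanish on $V_N$, and that the eigenvalues of $D$ have non-negative real parts. The wavefunction of the chain is
\be
\Psi=R\,e^{-D\ell_{N-1}}R\cdots R\,e^{-D\ell_1}R\,v .
\label{chain}
\ee
For $\Psi_0/\mathcal N$ we take $V_m=\mathbb C|m\ra$, $D|m\ra=\frac12\gamma_m|m\ra$, $R|m\ra=|m+1\ra$ and $v=|0\ra$.

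The Bethe state (\ref{bethe}) is a chain whose basis vectors are the sets $S\subset\{1,\dots,N\}$ of quasi-momenta already assigned to the leftmost atoms. Here $v=|\emptyset\ra$ and
\be
D|S\ra=\Big(\sum_{a\in S}u_a\Big)|S\ra,\qquad
R|S\ra=\sum_{a\notin S}\omega_a(S)|S\cup a\ra,\qquad
\omega_a(S)=\prod_{b\notin S\cup a}\Big(1+\frac{c}{u_a-u_b}\Big).
\label{bethechain}
\ee
The weight $\omega_a$ vanishes if $u_{\alpha,l+1}$ is assigned before $u_{\alpha,l}$. We therefore keep only the sets that contain an initial segment of each string. On these sets ${\rm Re}\,D\ge0$, so $\Phi_{\bm n,\bm k}$ is bounded.

For ${\rm Re}\,z>0$ define the operator \cite{Sklyanin,Thacker}
\be
[A(z)\Psi](x)=\sum_{\nu=0}^N(-c)^\nu\sum_{i_1<\dots<i_\nu}\;\int\limits_{y_1<x_{i_1}<\dots<y_\nu<x_{i_\nu}}\!\!d^\nu y\;
e^{-z\sum_l(x_{i_l}-y_l)}\,\Psi\big(x|_{x_{i_l}\to y_l}\big),
\label{A}
\ee
where $\Psi$ is extended symmetrically. Each term is dominated by a superposition of translations with an integrable weight. Hence $A(z)$ is bounded on square-integrable functions and on bounded functions.

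The operator $A(z)$ maps the chain $(D,R,v)$ to a chain with one extra two-level system. The new spaces are $V_p'=V_p|0\ra\oplus V_{p+1}|1\ra$, and
\be
D'=D+z\sigma^+\sigma^--R\sigma^+,\qquad R'=R-c\,\sigma^-,\qquad v'=v|0\ra+(D+z)^{-1}Rv\,|1\ra .
\label{step}
\ee

\begin{proof}[Proof of Eq.~(\ref{step})]
In a term of Eq.~(\ref{A}), merge all $x_i$ and $y_l$ into one increasing list. Let the two-level system be excited between each $y_l$ and $x_{i_l}$. Reading the list from the left, we meet $R\sigma^+$ at every $y_l$, $-c\sigma^-$ at every $x_{i_l}$, and $R$ at every other $x_i$. Across an interval of length $\ell$ we meet $e^{-(D+z\sigma^+\sigma^-)\ell}$. Summing over the selected indices gives $R'$ at each $x_i$. The integral over a possible $y_l$ inside a gap completes the Dyson series of $e^{-D'\ell}$, which stops at first order. The integral over a possible $y_1<x_1$ gives $v'$, and $D'v'=0$.
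\end{proof}

It is known that $A(z)$ is diagonal in the Bethe basis \cite{Sklyanin,Thacker},
\be
A(z)\,\Phi_{\bm n,\bm k}=\prod_{a=1}^N\Big(1-\frac{c}{z+u_a}\Big)\Phi_{\bm n,\bm k}=U\big(z-\tfrac c2\big)\,\Phi_{\bm n,\bm k}.
\label{eigen}
\ee
We include a proof that applies directly to strings.

\begin{proof}[Proof of Eq.~(\ref{eigen})]
By continuity we may assume $z+u_a\ne0$. Put $g_a=1/(z+u_a)$ and define the linear map
\[
\iota|S\ra=\prod_{b\in S}(1-cg_b)\,\Big[|S\ra|0\ra+\sum_{a\notin S}g_a\,\omega_a(S)\,|S\cup a\ra|1\ra\Big].
\]
Direct substitution gives $\iota v=v'$ and $D'\iota=\iota D$. It also shows that the $|0\ra$ components of $R'\iota|S\ra$ and $\iota R|S\ra$ agree. Up to a factor symmetric in $a$ and $b$, their components along $|S\cup a\cup b\ra|1\ra$ differ by
\[
\Big(1+\frac{c}{u_a-u_b}\Big)(g_a-g_b+cg_ag_b)+(a\leftrightarrow b)
=g_ag_b\,\frac{c^2-(u_a-u_b)^2}{u_a-u_b}+(a\leftrightarrow b)=0 .
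\]
Thus $R'\iota=\iota R$, and the new wavefunction is $\iota$ applied to the old one. On $V_N$ the map $\iota$ is multiplication by $\prod_a(1-cg_a)$. This product telescopes within each string, which gives the second equality.
\end{proof}

Wave packets of Bethe states are dense and $A(z)$ is bounded, so $A(z+c/2)=U(z)$ as operators. We now form the fused product
\be
U_s(z)\equiv\prod_{l=1}^sU\Big(z+\frac c2(s+1-2l)\Big)
=\prod_\alpha\prod_{l=1}^{\min(s,n_\alpha)}\frac{z+ik_\alpha-c\,h_{\alpha l}/2}{z+ik_\alpha+c\,h_{\alpha l}/2},
\label{Us}
\ee
with $h_{\alpha l}$ as in Eq.~(\ref{calX}). The second form follows by cancelling common factors. It shows that $U_s$ is bounded and analytic for ${\rm Re}\,z>-c/2$ and unitary for imaginary $z$.

Call a chain decaying if the eigenvalues of $D$ on $V_1,\dots,V_{N-1}$ have positive real parts, as they do for $\Psi_0$. For ${\rm Re}\,z>-c/2$, the operator $U_s(z)$ maps a decaying chain to the decaying chain with spaces $\bigoplus_{j=0}^{s}V_{p+j}|j\ra$ and
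\be
D_s\,\phi|j\ra=\big(D+jz+\tfrac12\eta_j\big)\phi\,|j\ra-R\phi\,|j+1\ra,\qquad
R_s\,\phi|j\ra=R\phi\,|j\ra-\eta_j\,\phi\,|j-1\ra .
\label{fused}
\ee
Here $|s+1\ra=0$, and the initial vector is the unique zero mode of $D_s$ whose $|0\ra$ component is $v$.

\begin{proof}[Proof of Eq.~(\ref{fused})]
First let ${\rm Re}\,z>cs/2$, and apply $A(z_1),\dots,A(z_s)$ in turn, with $z_l=z+c(s+2-2l)/2$. Equation~(\ref{step}) gives the operators $D+K-RS^+$ and $R-cS^-$, where
\[
S^\pm=\sum_l\sigma_l^\pm,\qquad K=\sum_lz_l\,\sigma_l^+\sigma_l^-+c\sum_{l<l'}\sigma_l^-\sigma_{l'}^+ .
\]
The vector $|j\ra=(S^+)^j|0\dots0\ra$ has equal components along all sets $J$ of $j$ excited systems. It satisfies $cS^-|j\ra=\eta_j|j-1\ra$. The operator $K$ multiplies its component along $J$ by
\[
\sum_{l\in J}z_l+c\Big[\sum_{l\in J}(l-1)-\frac{j(j-1)}2\Big]=jz+\frac{\eta_j}{2},
\]
because the bracket counts the pairs $l<l'$ with $l\notin J$ and $l'\in J$. The result does not depend on $J$, so the span of the $|j\ra$ is invariant and the operators reduce to Eq.~(\ref{fused}).

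The operator $D+K-RS^+$ is block triangular, with invertible diagonal blocks whenever $J\neq\emptyset$. A zero mode is therefore fixed by its unexcited component, and it lies in the invariant span. Finally, $\eta_j\ge cj$ for $j\le s$. The new chain is thus decaying and analytic for ${\rm Re}\,z>-c/2$, and the identity extends to this half-plane.
\end{proof}

The scalar product of two decaying chains, $(D,R,v)$ in the ket and $(\tilde D,\tilde R,\tilde v)$ in the bra, is obtained by integrating over one gap at a time. Put $Y_0=v\tilde v^\dagger$ and
\[
Y_p=\int_0^\infty e^{-D\ell}RY_{p-1}\tilde R^\dagger e^{-\tilde D^\dagger\ell}\,d\ell .
\]
With $Y_{-1}=0$ this gives
\be
DY_p+Y_p\tilde D^\dagger=RY_{p-1}\tilde R^\dagger\quad(0\le p<N),\qquad
\la\tilde\Psi|\Psi\ra=RY_{N-1}\tilde R^\dagger .
\label{lyap}
\ee

\section{Determination of the mean transmission coefficient}
\label{BB}

\begin{proof}[Proof of Eq.~(\ref{main})]
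We choose units with $c_0=1$, so $c=M^2$. Apply Eq.~(\ref{lyap}) with $U(z)\Psi_0$ in the ket, given by Eq.~(\ref{fused}) with $s=1$, and with $\Psi_0$ in the bra. Then $Y_p$ has two components, $j=0$ and $j=1$. Multiply them by $\gamma_1\cdots\gamma_p$ and call the results $F_p$ and $G_p$. We obtain $F_0=1$ and, for $0\le p\le N-1$,
\[
e_pG_p=F_p+\gamma_pG_{p-1},\qquad F_{p+1}=F_p-M^2G_p,\qquad e_p=\tfrac12(\gamma_p+\gamma_{p+1}+M^2)+z .
\]
The last step defines $F_N=f(z)$. Eliminating $G_p$ gives
\be
(\mathcal L+M^2)F=0,\qquad (\mathcal LF)_p\equiv e_p(F_{p+1}-F_p)-\gamma_p(F_p-F_{p-1}).
\label{hahn}
\ee
Since $\gamma_0=0$ and ${\rm Re}\,e_p>0$, the solution with $F_0=1$ is unique.

The coefficient $e_p$ factorizes,
\[
e_p=w^2-\Big(p-\frac{N-1}2\Big)^2=-(p+a)(p+b),\qquad a=w-\frac{N-1}2,\qquad b=1-N-a .
\]
Let $(x)_l=x(x+1)\cdots(x+l-1)$ and $\varphi_l(p)=(-p)_l$. These polynomials satisfy
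\[
\varphi_l(p+1)-\varphi_l(p)=-l\varphi_{l-1}(p),\qquad p\,[\varphi_l(p)-\varphi_l(p-1)]=l\varphi_l(p),\qquad \varphi_l=(l-1-p)\varphi_{l-1}.
\]
Because $a+b=1-N$, we also have $(p+a)(p+b)=(l-1+a)(l-1+b)-(l-1-p)(p+l-N)$. Combining these relations,
\[
\mathcal L\varphi_l=l(p+a)(p+b)\varphi_{l-1}-l(N-p)\varphi_l=l(l-1+a)(l-1+b)\,\varphi_{l-1}-l^2\varphi_l .
\]
As $\varphi_N(p)=0$ for $0\le p<N$, the solution of Eq.~(\ref{hahn}) is
\[
F_p=\sum_{l=0}^N\frac{(-M)_l\,(M)_l\,(-p)_l}{l!\,(a)_l\,(b)_l}.
\]
At $p=N$ this is a terminating balanced series. The Pfaff-Saalsch\"utz formula \cite{AAR} states that
\[
{}_3F_2(-N,\alpha,\beta;\;a,\,1+\alpha+\beta-a-N;\;1)=\frac{(a-\alpha)_N(a-\beta)_N}{(a)_N(a-\alpha-\beta)_N}.
\]
With $\alpha=M$ and $\beta=-M$ it yields $F_N=(a-M)_N(a+M)_N/[(a)_N]^2$, which is Eq.~(\ref{main}).
\end{proof}

\section{Determination of the distribution of fragments}
\label{CC}

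\begin{proof}[Proof of $X_s=\la\mathcal X_s\ra$]
Consider $O(z,z')=\la U_s(z')\Psi_0|U_s(z)\Psi_0\ra$. By Eq.~(\ref{fused}), the relations~(\ref{lyap}) for this overlap are the recursion~(\ref{rec}) with $-i\lambda(j-j')$ replaced by $jz+j'z'^*$. The right-hand side of the recursion at $(p,j,j')=(N,0,0)$, multiplied by $W_{N,0}=\mathcal N^2$, equals $O$.

Multiply each equation with $j=j'$ by $W_{p,j}$ and add them all, omitting $(p,j)=(0,0)$ and including the final one. The terms combine as follows.
\begin{itemize}
\item An entry $Y_p(j-1,j)$ or $Y_p(j,j-1)$ enters equation $(p,j)$ with weight $W_{p,j}$. It enters equation $(p+1,j-1)$ with weight $-\eta_jW_{p+1,j-1}=-W_{p,j}$, so it cancels.
\item An entry $Y_p(j,j)$ with $(p,j)\neq(0,0)$ enters the right-hand sides of equations $(p+1,j)$ and $(p+1,j-1)$ with weights $\gamma_{p+j}W_{p,j}$ and $\eta_jW_{p,j}$. A missing equation corresponds to $\gamma_N=0$ or $\eta_0=0$. These terms cancel the part $\gamma_{p+j}+\eta_j$ of $\Delta_p(j,j)$ on the left.
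\item The entry $Y_0(0,0)=1$ appears once on the right, with weight $W_{1,0}=1$.
\end{itemize}
What remains is
\be
1-O(z,z')=(z+z'^*)\sum_{p,j}j\,W_{p,j}\,Y_p(j,j).
\ee
Put $z'=-i\lambda$ with real $\lambda$, so that $z+z'^*=z-z'$, and let $z\to z'$. Since $U_s(z')$ is unitary, $X_s(\lambda)=-\partial_zO=\la-\partial_z\ln U_s\ra$. By Eq.~(\ref{Us}), $-\partial_z\ln U_s=\mathcal X_s(\lambda)$ at $z=-i\lambda$.
\end{proof}

\begin{proof}[Proof of Eq.~(\ref{rho})]
Let $\hat{\mathcal X}_s(x)=\int\mathcal X_s(\lambda)e^{i\lambda x}d\lambda/2\pi$ and $\hat\nu_n(x)=\sum_{\alpha:\,n_\alpha=n}e^{ik_\alpha x}$. With $y=e^{-c|x|/2}$ and $x\ne0$, Eq.~(\ref{calX}) gives
\[
\hat{\mathcal X}_s=\sum_n\mathcal G_{sn}\hat\nu_n,\qquad \mathcal G_{sn}=\frac{y^{|s-n|}-y^{s+n}}{y^{-1}-y}.
\]
This kernel obeys $\mathcal G_{0n}=0$ and $(y+y^{-1})\mathcal G_{sn}-\mathcal G_{s+1,n}-\mathcal G_{s-1,n}=\delta_{sn}$. Hence, for every configuration of strings,
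\be
\hat\nu_n(x)=2\cosh(cx/2)\,\hat{\mathcal X}_n(x)-\hat{\mathcal X}_{n+1}(x)-\hat{\mathcal X}_{n-1}(x).
\label{inv}
\ee
This is the form that string-charge duality \cite{Ilievski} takes here. The average of the left-hand side is the Fourier transform of $\rho_n$.

It remains to convert the factor $2\cosh(cx/2)$ into shifts of $\lambda$. The function $X_n$ is rational and integrable on the real axis, so it is $O(\lambda^{-2})$ at infinity. For $|{\rm Im}\,\lambda|\le c/2$ we have
\[
2\,{\rm Re}\,\Delta_p(j,j')\ge\gamma_{p+j}+\gamma_{p+j'}+c\,(j+j'-|j-j'|)\ge0 .
\]
The middle expression vanishes only if $p=0$, one of $j,j'$ is $0$, and the other is $0$ or $N$. The case $j=j'=0$ is the initial condition, and the other case does not occur for $s=n<N$. Thus $X_n$ has no poles in the closed strip. Shifting the contour by $\pm ic/2$ turns the average of Eq.~(\ref{inv}) into Eq.~(\ref{rho}).
\end{proof}

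For $q$-point correlations, unitarity gives
\[
\Big\la\prod_{i=1}^q\mathcal X_{s_i}(\lambda_i)\Big\ra=(-1)^q\,\partial_{z_1}\cdots\partial_{z_q}
\Big\la\prod_iU_{s_i}(-i\lambda_i)\Psi_0\Big|\prod_iU_{s_i}(z_i)\Psi_0\Big\ra\Big|_{z_i=-i\lambda_i}.
\]
After $q$ applications of Eq.~(\ref{fused}), both vectors are chains with $\dim V_p\le(N+2)^q$. Their matrices have $O(q^2)$ nonzero entries per row. The matrix $D$ is triangular, because its off-diagonal terms only move an excitation to a later auxiliary system. Equation~(\ref{lyap}) is therefore solved by forward substitution in $O(N^{2q+1})$ operations. Carrying the derivatives along multiplies the cost by a factor that depends only on $q$. Applying Eq.~(\ref{inv}) in each variable then gives $\la\hat\nu_{n_1}(x_1)\cdots\hat\nu_{n_q}(x_q)\ra$.

\section{Amplitudes of individual channels and weight of the discarded ones}
\label{DD}

The sets kept in Eq.~(\ref{bethechain}) are labeled by vectors $\bm m$ with $0\le m_\alpha\le n_\alpha$, where $m_\alpha$ counts the assigned members of string $\alpha$. Extend Eq.~(\ref{strings}) to $l=n_\alpha+1$. The products in Eq.~(\ref{bethechain}) then telescope, and for $m_\alpha<n_\alpha$
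\[
D(\bm m)=\sum_\alpha\Big[ik_\alpha m_\alpha+\frac c2m_\alpha(n_\alpha-m_\alpha)\Big],\qquad
\omega_\alpha(\bm m)=(n_\alpha-m_\alpha)\prod_{\beta\ne\alpha}\frac{u_{\alpha,m_\alpha+1}-u_{\beta,n_\beta+1}}{u_{\alpha,m_\alpha+1}-u_{\beta,m_\beta+1}} .
\]
Write $|\bm m|=\sum_\alpha m_\alpha$, and let $\bm e_\alpha$ be the unit vectors. Integration over the gaps gives $\la\Psi_0|\Phi_{\bm n,\bm k}\ra=\mathcal NZ(\bm n)$, where $Z(\bm0)=1$ and
\be
\big[\tfrac12\gamma_{|\bm m|}+D(\bm m)\big]Z(\bm m)=\sum_{\alpha:\,m_\alpha>0}\omega_\alpha(\bm m-\bm e_\alpha)\,Z(\bm m-\bm e_\alpha).
\ee
At $\bm m=\bm n$ the bracket is replaced by $1$. The value of $\Phi_{\bm n,\bm k}$ at given positions follows from the same recursion, with division by the bracket replaced by multiplication by $e^{-D(\bm m)\ell_{|\bm m|}}$. Both computations cost $O\big(r^2\prod_\alpha(n_\alpha+1)\big)$ operations.

For $N_{\rm out}\le Q$ we have $r\le Q+2$ and $\prod_\alpha(n_\alpha+1)\le2^QN^2$. Such a channel is fixed by $n_2\le N/2$ and a partition of an integer not exceeding $Q$, so there are at most $2^QN$ of them. These are the counts stated after Eq.~(\ref{trunc}).

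\begin{proof}[Proof of Eq.~(\ref{bounds})]
We use the Hardy space $H^2$ of the half-plane ${\rm Re}\,z>0$, with norm $\|g\|^2=\int|g(-i\lambda)|^2d\lambda/2\pi$, see e.g.\ \cite{GMR}. Let $P_+$ be the projector of $L^2$ onto $H^2$, and $P_-=1-P_+$. Complex conjugation on the imaginary axis exchanges the ranges of $P_+$ and $P_-$.

Put $\mathcal D=\|U-f\|^2$. Integrating Eq.~(\ref{var}) gives
\be
\la\mathcal D\ra=\frac{12\,c_0N(N^2-1)}{(N+3)(3N-1)(2N+1)}<2c_0=\frac c2 .
\label{meanD}
\ee
Every $g\in H^2$ obeys $2\,{\rm Re}\,z\;|g(z)|^2\le\|g\|^2$. Take $g=U-f$ and $z=\zeta_\alpha^*$, where $U$ vanishes. This yields $cn_\alpha|f(\zeta_\alpha^*)|^2\le\mathcal D$ for every $\alpha$, and the second inequality in Eq.~(\ref{bounds}) follows.

For a product $\theta$ of the form~(\ref{U}), let $K_\theta$ be the orthogonal complement of $\theta H^2$ in $H^2$, and let $\Pi_\theta g=\theta P_-(\theta^*g)$ be the projector onto it. The space $K_\theta$ consists of the rational functions that vanish at infinity and whose denominator divides that of $\theta$. In particular $1-\theta\in K_\theta$, so the decomposition
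\be
1-\theta\theta'=(1-\theta)+\theta(1-\theta')
\label{orth}
\ee
is orthogonal. A single factor has $\|1-\theta\|^2=2\,{\rm Re}\,\zeta_\alpha=cn_\alpha$. In general, therefore, $\|1-\theta\|^2$ is $c$ times the number of atoms in the strings that form $\theta$.

Let $B$ be the product of the form~(\ref{U}) with the same two poles as $f$, and let ${\rm dist}(g)$ be the distance of $g$ from the two-dimensional space $K_B$. Since $1-f\in K_B$, we have ${\rm dist}(1-U)\le\sqrt{\mathcal D}$. We claim that the same bound holds for the product $\theta$ over any subset of the strings.

To see this, put $g=1-\theta$, so that $\theta^*g=-g^*$. Then
\[
\|(1-\Pi_\theta)(Bg)\|=\|P_+(Bg^*)\|=\|P_-(B^*g)\|=\|\Pi_Bg\| .
\]
As $\|Bg\|=\|g\|$, it follows that ${\rm dist}(1-\theta)=\|\Pi_\theta[B(1-\theta)]\|$. Moreover $B(U-\theta)\in\theta H^2$ and $K_\theta\subset K_U$. Hence
\be
{\rm dist}(1-\theta)=\|\Pi_\theta[B(1-U)]\|\le\|\Pi_U[B(1-U)]\|={\rm dist}(1-U)\le\sqrt{\mathcal D}.
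\label{mono}
\ee

Now suppose $N_{\rm out}>0$. Divide the strings, ordered by decreasing size, into three groups according to their index modulo $3$. Each group contains at least $n_3+n_6+\dots\ge N_{\rm out}/3$ atoms. Let $\theta_1,\theta_2,\theta_3$ be the corresponding products, and define
\[
g_1=1-\theta_1,\qquad g_2=(1-\theta_1\theta_2)-(1-\theta_1),\qquad g_3=(1-U)-(1-\theta_1\theta_2).
\]
By Eq.~(\ref{orth}) these vectors are mutually orthogonal, with $\|g_i\|^2\ge cN_{\rm out}/3$. By Eq.~(\ref{mono}) their distances from $K_B$ are at most $\sqrt{\mathcal D}$, $2\sqrt{\mathcal D}$ and $2\sqrt{\mathcal D}$.

The squared distances of three orthonormal vectors from a two-dimensional subspace add up to at least $1$. Therefore $1\le27\mathcal D/(cN_{\rm out})$. The inequality $N_{\rm out}\le27\mathcal D/c$ thus holds for every configuration of strings, and Eq.~(\ref{meanD}) gives $\la N_{\rm out}\ra<27/2$.
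\end{proof}

\end{document}
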